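# A short proof that hook monomial immanants are Kazhdan–Lusztig positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNulty proved that hook monomial immanants, and their per-vertex summands, are non-negative integer combinations of Kazhdan–Lusztig immanants. We give a short proof. Laplace expansion along the cycle through a vertex breaks every non-identity Kazhdan–Lusztig basis element into pieces on which each per-vertex function at that vertex is visibly $0$ or $1$. The only non-elementary input is the classical Kazhdan–Lusztig character formula for $\mathfrak{gl}_m$.

## 1. Introduction

Let $P_{\pi,w}$ be the Kazhdan–Lusztig polynomials of $S_n$ [KL], and put
$$C_w=\sum_{\pi\in S_n}P_{\pi,w}(1)\,\pi .$$
The matrix $(P_{\pi,w}(1))$ is unitriangular, so the $C_w$ form a basis of $\mathbb Z[S_n]$. For the identity $e$ we have $C_e=e$. Functions on $S_n$ are extended linearly. The Kazhdan–Lusztig immanants $\operatorname{Imm}_w$ of [RS] are characterised by
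$$\sum_{\sigma\in S_n} f(\sigma)\,x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}=\sum_{w\in S_n} f(C_w)\operatorname{Imm}_w(x)\qquad\text{for all } f .$$
The left side is the immanant of $f$. It and $f$ are called *KL-positive* if $f(C_w)\ge0$ for all $w$.

The *monomial immanants* are those of the class functions $\phi^\lambda$ whose Frobenius characteristics are the monomial symmetric functions $\mathsf m_\lambda$. Let $\ell_i(\sigma)$ be the length of the cycle of $\sigma$ through $i$, and put
$$f_i^{(a)}(\sigma)=\begin{cases}(-1)^{a-1}\operatorname{sgn}\sigma&\text{if }\ell_i(\sigma)\ge a,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 1** (McNulty [McN]). *For all $n$ and all $a,i\in[n]$, the function $f_i^{(a)}$ is KL-positive. Moreover $\phi^{(1^n)}=f_i^{(1)}$, and $\phi^{(a,1^{n-a})}=\sum_i f_i^{(a)}$ for $a\ge2$. Hence every hook monomial immanant is a non-negative integer combination of Kazhdan–Lusztig immanants.*

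### Previous work

Stembridge [Ste] conjectured that monomial immanants are non-negative on totally non-negative matrices. Haiman [Hai] made a stronger conjecture in the Hecke algebra, which at $q=1$ says that every $\phi^\lambda$ is KL-positive. For hooks, the formula for $\phi^\lambda$ in Theorem 1 comes from [Ste], and Stembridge's conjecture was proved by Dong, Wu and Gao [DWG].

McNulty's proof of Theorem 1 has three parts.

1. A product theorem is deduced from Braden's hyperbolic localization [Br], following Billey and Braden [BiBr].
2. The statement is strengthened by composing $f_i^{(a)}$ with "good rotations". A case analysis shows that this larger family is closed under deleting a row and a column, which permits induction on $a$.
3. The terms not covered by the induction are evaluated using Temperley–Lieb immanants, their colouring rule, and their identification with Kazhdan–Lusztig immanants.

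A later preprint [Hk] proves Haiman's graded conjecture for hooks. It gives two arguments, of which only the first controls the individual vertices. I know that preprint only from excerpts, so the detailed comparison below is with [McN]. No graded statement is claimed here.

### What is new

We keep McNulty's idea of following the cycle through $i$ one entry at a time and treating the identity terms separately. But we decompose the element $C_w$ inside $\mathbb Z[S_n]$ instead of transforming the function.

- Part 2 disappears. There are no rotations and no induction on $a$. One decomposition (Theorem 3) serves all $a$ at once, and $f_i^{(a)}(C_w)$ counts certain of its pieces.
- Part 3 is replaced by one sign-reversing involution (Lemma 2(b)).
- From part 1 we need only Lemma 2(a), a special case of equation (2) of [BiBr]. We reprove it in Section 4 by writing down one explicit $\mathfrak{gl}_m$-module.

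So for a reader who grants the identity of Billey and Braden, as [McN] does, Sections 2 and 3 are the entire proof.

We quote two facts about Kazhdan–Lusztig polynomials. One is the character formula (6), stated in Section 4. The other is the elementary identity $P_{s\pi,u}=P_{\pi,u}$ for a simple reflection $s$ with $su<u$ [KL, §2.3]. It gives:
$$\text{if } u\ne e,\ \text{ then }\ sC_u=C_u\ \text{ for some } s=(k\ \ k{+}1),\ \text{ and hence }\ \operatorname{sgn}(C_u)=0. \tag{1}$$
Permutations are composed as functions.

## 2. Laplace expansion of a basis element

A *partial permutation* $\gamma$ of $[n]$ is a bijection between two subsets of $[n]$, which we write with arrows. Its *free rows* $h_1<\dots<h_m$ are the points outside its domain. Its *free columns* $j_1<\dots<j_m$ are the points outside its image. For $\pi\in S_m$, let $\gamma[\pi]\in S_n$ be the extension of $\gamma$ that sends $h_k\mapsto j_{\pi(k)}$ for all $k$. Extend $\pi\mapsto\gamma[\pi]$ linearly.

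Let $m\ge2$, $u\in S_m$ and $r\in[m]$. The permutations in $S_m$ that send $r$ to $c$ are the $(r{\to}c)[\tau]$ with $\tau\in S_{m-1}$. So there are unique integers $A^u_{c,v}$ such that
$$C_u=\sum_{c=1}^m\ \sum_{v\in S_{m-1}}A^u_{c,v}\;(r{\to}c)[C_v]. \tag{2}$$

**Lemma 2.**

(a) *Every $A^u_{c,v}$ is non-negative.*

(b) *If $u\ne e$, there is $k\in[m-1]$ such that $A^u_{k,e}=A^u_{k+1,e}$ and $A^u_{c,e}=0$ for $c\ne k,k+1$.*

*Proof.* Part (a) is proved in Section 4. For (b), put
$$D_c=\sum_{\pi(r)=c}\operatorname{sgn}(\pi)\,P_{\pi,u}(1).$$
The sign of $(r{\to}c)[\tau]$ is $(-1)^{r+c}\operatorname{sgn}\tau$, and $\operatorname{sgn}(C_v)=0$ for $v\ne e$. So (2) gives $D_c=(-1)^{r+c}A^u_{c,e}$.

Take $s=(k\ \ k{+}1)$ as in (1). The substitution $\pi\mapsto s\pi$ gives $D_{s(c)}=-D_c$. Thus $D_{k+1}=-D_k$, and $D_c=0$ for all other $c$. ∎

## 3. Following the cycle through $i$

Fix $i\in[n]$. Call $\sigma\in S_n$ a *rooted cycle* if it fixes every point outside its cycle through $i$. Its *length* is $\ell_i(\sigma)$. Consider two kinds of elements of $\mathbb Z[S_n]$.

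- A *pair* is a sum $\sigma+\sigma'$ of two rooted cycles whose lengths differ by one.
- A *closed piece* is an element $\gamma[C_v]$, where $v\ne e$ and the partial permutation $\gamma$ consists of a single cycle through $i$.

**Theorem 3.** *For every $w\ne e$, the element $C_w$ is a sum of pairs and closed pieces, with repetitions allowed.*

*Proof.* A *path* is a partial permutation $\gamma=(i_1\to i_2\to\dots\to i_d)$ with $d\ge1$ distinct points and $i_1=i$. It has $m=n-d+1$ free rows. We show by induction on $m$ that $\gamma[C_u]$ is a sum of pairs and closed pieces for every path $\gamma$ and every $u\ne e$ in $S_m$. The theorem is the case $d=1$, where $\gamma$ has no arrows. For $m=1$ there is nothing to prove.

Let $U$ be the set of points not on the path. The free rows of $\gamma$ are $U\cup\{i_d\}$; let $i_d$ be the $r$-th smallest. The free columns are
$$J=U\cup\{i\}=\{j_1<\dots<j_m\},\qquad\text{say with } i=j_z .$$
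Let $\gamma_c$ be $\gamma$ with the arrow $i_d\to j_c$ added. Applying $\gamma[\,\cdot\,]$ to (2) gives
$$\gamma[C_u]=\sum_{c,v}A^u_{c,v}\;\gamma_c[C_v], \tag{3}$$
and the coefficients are non-negative integers by Lemma 2(a).

*Terms with $v\ne e$.* If $c=z$, then $\gamma_c$ is a cycle and $\gamma_c[C_v]$ is a closed piece. Otherwise $\gamma_c$ is a longer path, and the induction hypothesis applies.

*Terms with $v=e$.* By Lemma 2(b) they add up to
$$A^u_{k,e}\,\bigl(\gamma_k[e]+\gamma_{k+1}[e]\bigr). \tag{4}$$
The permutation $\gamma_c[e]$ extends $\gamma_c$ by the increasing bijection $J\setminus\{j_z\}\to J\setminus\{j_c\}$. This bijection walks from $j_c$ to $j_z$ through consecutive elements of $J$ and fixes all other points. So $\gamma_c[e]$ is the rooted cycle
$$i=i_1\to\dots\to i_d\to j_c\to\dots\to j_z=i,$$
of length $d+|c-z|$. For $c=k$ and $c=k+1$ these lengths differ by one, so (4) is a multiple of a pair. ∎

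**Proof of Theorem 1.** Write $f=f_i^{(a)}$. We have $f(C_e)=f(e)\in\{0,1\}$. For $w\ne e$ we evaluate $f$ on the pieces of Theorem 3.

On the permutations that extend a fixed cycle $\gamma$ through $i$, the function $f$ is a constant multiple of the sign. So $f$ vanishes on closed pieces, by (1).

On rooted cycles of lengths $1,2,3,\dots$, the values of $f$ are
$$\underbrace{0,\ \dots,\ 0}_{a-1},\ 1,\ -1,\ 1,\ -1,\ \dots$$
So $f$ is $1$ on a pair with lengths $a-1$ and $a$, and $0$ on every other pair. Therefore
$$f_i^{(a)}(C_w)=\#\{\text{pairs with lengths } a-1 \text{ and } a \text{ in the decomposition of } C_w\}\ \ge 0 .$$

It remains to check the formulas for $\phi^\lambda$. Write $\mathsf p$ and $\mathsf e$ for the power-sum and elementary symmetric functions. The Frobenius characteristic of a class function $g$ is $\frac1{n!}\sum_\sigma g(\sigma)\,\mathsf p_{\operatorname{type}(\sigma)}$. That of $f_i^{(1)}=\operatorname{sgn}$ is $\mathsf e_n=\mathsf m_{(1^n)}$.

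For $2\le d\le n$ put
$$g_d(\sigma)=(-1)^{d-1}\operatorname{sgn}(\sigma)\,\#\{i:\ell_i(\sigma)=d\}.$$
There are $n!/(n-d)!$ choices of a point $i$ and a $d$-cycle through it. The signed sum over the permutations of the other points contributes $(n-d)!\,\mathsf e_{n-d}$. So $g_d$ has characteristic
$$\mathsf p_d\,\mathsf e_{n-d}=\mathsf m_{(d,1^{n-d})}+\mathsf m_{(d+1,1^{n-d-1})},$$
where the last term is absent if $d=n$. For $a\ge2$ we have $\sum_i f_i^{(a)}=\sum_{d=a}^n(-1)^{d-a}g_d$, whose characteristic telescopes to $\mathsf m_{(a,1^{n-a})}$. ∎

**Example.** For $i=1$ and $w=3412$, the proof gives, in one-line notation,
$$\begin{aligned}C_{3412}={}&(1{\to}1)[C_{321}]+(1{\to}1)[C_{213}]+(2134+2143)+(3214+3412)\\&+(2314+2413)+(3124+3142).\end{aligned}$$
The first line consists of four closed pieces. The second consists of two pairs, each with lengths $3$ and $4$. So $f_1^{(a)}(C_{3412})$ is $2$ for $a=4$ and $0$ for $a\le3$.

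## 4. Proof of Lemma 2(a)

We show that $A^u_{c,v}$ is the multiplicity of a simple module in an explicit $\mathfrak{gl}_m$-module. The module itself is known: it is a partial Fourier transform of a tensor module of Rudakov and Shen, as in [GN]. Our use of it is modelled on twisted Verma modules [AL].

### Characters

Let $E_{pq}$ be the matrix units of $\mathfrak{gl}_m(\mathbb C)$, and use the upper triangular Borel subalgebra. If a module $V$ is a direct sum of finite-dimensional weight spaces $V_\nu$ with $\nu\in\mathbb Z^m$, put $\operatorname{ch}V=\sum_\nu(\dim V_\nu)\,t^\nu$.

Let $M(\nu)$ and $L(\nu)$ be the Verma module and the simple module of highest weight $\nu-\rho$, where $\rho=(m-1,\dots,1,0)$. By the Poincaré–Birkhoff–Witt theorem,
$$\operatorname{ch}M(\nu)=t^\nu\prod_{p<q}(t_p-t_q)^{-1},\qquad\text{where }(t_p-t_q)^{-1}=\sum_{k\ge0}t_q^k\,t_p^{-k-1}. \tag{5}$$
Every series that we multiply is a monomial times a power series in $t_2/t_1,\dots,t_m/t_{m-1}$, so all products are defined.

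**The Kazhdan–Lusztig character formula** ([KL, Conjecture 1.5], proved in [BeBe, BK]). *Let $\mu_1>\dots>\mu_m$ be integers, and write $\mu\pi=(\mu_{\pi(1)},\dots,\mu_{\pi(m)})$. For every $\pi\in S_m$,*
$$\operatorname{ch}M(\mu\pi)=\sum_{u\in S_m}P_{\pi,u}(1)\operatorname{ch}L(\mu u). \tag{6}$$

See [Hum, Chapter 8], and [Hum, §7.8] for the independence of $\mu$. We index from the dominant weight. This form agrees with that of [KL] by the symmetries $P_{x,y}=P_{x^{-1},y^{-1}}=P_{w_0xw_0,\,w_0yw_0}$, where $w_0$ is the longest element.

We also use a standard observation.

$(*)$ *If $\operatorname{ch}V=\sum_\nu a_\nu\operatorname{ch}L(\nu)$ is a finite sum with integer coefficients, then all $a_\nu\ge0$.*

Indeed, take $\nu$ maximal in the root order with $a_\nu\ne0$. Then $a_\nu=\dim V_{\nu-\rho}$, so $a_\nu>0$, and $\nu-\rho$ is a maximal weight of $V$. Hence $V$ has a subquotient $V_1/V_2\cong L(\nu)$. Replace $V$ by $V_2\oplus V/V_1$ and induct on $\sum_\nu|a_\nu|$.

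### Step 1: a character identity

Fix $r,c\in[m]$ and integers $\mu_1>\dots>\mu_m$. Let $\mu'$ be $\mu$ with $\mu_c$ deleted. From now on the indices $p,q,j$ run over $[m]\setminus\{r\}$. Identify $\mathfrak{gl}_{m-1}$ with the span of the $E_{pq}$, keeping the order of the indices, so that its characters are series in the $t_p$. Put
$$K=t_r^{\mu_c}\prod_{p<r}(t_p-t_r)^{-1}\prod_{p>r}(t_r-t_p)^{-1}.$$

Let $\tau\in S_{m-1}$ and $\pi=(r{\to}c)[\tau]$. Then $\mu\pi$ is $\mu'\tau$ with $\mu_c$ inserted in position $r$. So (5) gives $K\operatorname{ch}M(\mu'\tau)=\operatorname{ch}M(\mu\pi)$.

Expand both sides by (6). On the right, substitute $P_{\pi,u}(1)=\sum_vA^u_{c,v}P_{\tau,v}(1)$, which is the coefficient of $\pi$ in (2). This gives
$$\sum_vP_{\tau,v}(1)\;K\operatorname{ch}L(\mu'v)=\sum_vP_{\tau,v}(1)\sum_uA^u_{c,v}\operatorname{ch}L(\mu u).$$
The matrix $(P_{\tau,v}(1))$ is invertible, so for every $v\in S_{m-1}$,
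$$K\operatorname{ch}L(\mu'v)=\sum_{u\in S_m}A^u_{c,v}\operatorname{ch}L(\mu u). \tag{7}$$
Put $N=L(\mu'v)$. By $(*)$, it suffices to find a $\mathfrak{gl}_m$-module with character $K\operatorname{ch}N$.

### Step 2: the module

Write $\bar E_{pq}$ for the action of $E_{pq}$ on $N$. Let $E_{rr}$ act on $N$ by the scalar $b=\mu_c-m+1$, and let every $E_{rq}$ act by $0$. Induce from the parabolic subalgebra spanned by these matrix units to $\mathfrak{gl}_m$.

The remaining matrix units $y_p=E_{pr}$ commute, so the induced module is $\mathbb C[y]\otimes N$. With $\partial_p=\partial/\partial y_p$ and $\theta=\sum_py_p\partial_p$, the action is
$$\begin{aligned}E_{pr}&=y_p,& E_{pq}&=y_p\partial_q+\bar E_{pq},\\ E_{rr}&=b-\theta,& E_{rq}&=(b-\theta)\,\partial_q-\sum_p\partial_p\bar E_{pq}.\end{aligned} \tag{8}$$
To check this, note that an operator on $\mathbb C[y]\otimes N$ is determined by its values on $1\otimes N$ and its commutators with the $y_j$. The right sides of (8) have the correct values on $1\otimes N$, and they have the required commutators
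$$[E_{pq},y_j]=\delta_{qj}\,y_p,\qquad [E_{rr},y_j]=-y_j,\qquad [E_{rq},y_j]=\delta_{qj}E_{rr}-E_{jq}.$$

Let $\mathcal D$ be the Weyl algebra generated by the $y_p$ and $\partial_p$. The algebra $\mathcal D\otimes\operatorname{End}N$ acts faithfully on $\mathbb C[y]\otimes N$. So the operators (8) satisfy the relations of $\mathfrak{gl}_m$ in that algebra, and they make $F\otimes N$ a $\mathfrak{gl}_m$-module for *every* $\mathcal D$-module $F$. Take
$$F=\bigotimes_{p<r}\bigl(\mathbb C[y_p^{\pm1}]/\mathbb C[y_p]\bigr)\ \otimes\ \bigotimes_{p>r}\mathbb C[y_p].$$
It has a basis of monomials in which $y_p$ has negative exponent for $p<r$ and non-negative exponent for $p>r$. By the formulas for $E_{pp}$ and $E_{rr}$ in (8),
$$\operatorname{ch}(F\otimes N)=t_r^{\,b}\;\prod_{p<r}\Bigl(\sum_{k<0}(t_p/t_r)^k\Bigr)\prod_{p>r}\Bigl(\sum_{k\ge0}(t_p/t_r)^k\Bigr)\operatorname{ch}N .$$
The sums in parentheses are $t_r(t_p-t_r)^{-1}$ and $t_r(t_r-t_p)^{-1}$ respectively. Since $b+m-1=\mu_c$, we get $\operatorname{ch}(F\otimes N)=K\operatorname{ch}N$. Now (7) and $(*)$ give $A^u_{c,v}\ge0$. ∎
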